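\documentclass{amsart}
\usepackage[british]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\diag}{diag}

\title[Pseudospherical submanifolds and their Grassmann images]
{Pseudospherical submanifolds: Grassmann images of constant curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
It is shown that, for $n\geq 4$, no domain of hyperbolic $n$-space can be
immersed isometrically in $\R^{2n-1}$ with a Grassmann image of constant
curvature. Together with the known case $n=3$, this settles Aminov's problem
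on such immersions in all dimensions. The same result holds for immersions
into a hypersphere of $\R^{2n}$. The proof compares the rotation coefficients
of the two metrics involved, and reduces the problem to two independent
variables. An explicit family with flat normal bundle in $\R^{2n}$ shows that
the restriction on the codimension is sharp.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The generalized sine-Gordon equations state that the metric
\begin{equation}\label{gsg}
g=\sum_{i=1}^n h_i^2\,dx_i^2\,,\qquad\text{where}\quad\sum_{i=1}^n h_i^2=1\,,
\end{equation}
has constant curvature $-1$. They describe pseudospherical submanifolds, that
is, isometric immersions of domains of the hyperbolic space $\HH^n$ into
$\R^{2n-1}$. Cartan \cite{Cartan} showed that this is the least possible
ambient dimension, and that such immersions depend on $n(n-1)$ functions of
one variable. The coordinates in \eqref{gsg}, which run along the lines of
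curvature, were studied by Moore \cite{Moore}, by Aminov \cite{Am77} and by
Tenenblat and Terng \cite{TT}.

Such a submanifold carries a second metric. The Gauss map sends each point to
its tangent space, regarded as a point of a Grassmannian, and the metric of
the resulting \emph{Grassmann image} is
\begin{equation}\label{Gintro}
G=\sum_{i=1}^n(1-h_i^2)\,dx_i^2\,.
\end{equation}
For $n=2$ the two metrics are
\[
g=\cos^2\phi\,dx_1^2+\sin^2\phi\,dx_2^2\,,\qquad
G=\sin^2\phi\,dx_1^2+\cos^2\phi\,dx_2^2\,,
\]
and the sine-Gordon equation for $\phi$ says both that $g$ has curvature $-1$
and that $G$ has curvature $+1$. Thus every pseudospherical surface has a
Grassmann image of constant curvature. The corresponding question in higher
dimensions was considered by Aminov:
\begin{quote}
\emph{For $n\geq 3$, is there a pseudospherical submanifold of $\R^{2n-1}$
whose Grassmann image has constant curvature?}
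\end{quote}
The answer is negative for $n=3$, see \cite{Am02}. We know of no earlier
answer for any $n\geq 4$.

In this paper we show that the answer is negative for every $n\geq 4$
(Theorem \ref{main}). The result is local, and no assumption of genericity or
analyticity is made. It also covers immersions into a round hypersphere of
$\R^{2n}$. Much of the argument applies, in any codimension, to the
immersions with flat normal bundle studied in \cite{Am88}.

Pairs of diagonal metrics of constant curvature are familiar from the theory
of compatible Poisson brackets \cite{Fer,Mok}, where one also compares two
sets of Lam\'e equations. In that theory the ratio of the $i$-th coefficients
of the two metrics depends on $x_i$ alone. Here it may depend on all the
coordinates, and it is the sum of the coefficients which is prescribed. The
comparison then gives one quadratic relation between the rotation
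coefficients for each triple of indices. Once a fourth index is available,
these relations can be differentiated without introducing new unknowns, and
this is what makes the problem tractable for $n\geq 4$.

Section 2 fixes the coordinates and recalls the Lam\'e equations. In Section
3 the quadratic relations are derived, and it is shown that at most two rows
of the matrix of rotation coefficients can be non-zero. The remaining cases
are excluded in Section 4. Section 5 contains the examples in $\R^{2n}$, and
Section 6 comments on the scope of the result.

\section{Preliminaries}

Throughout, $f:M\to\R^N$ is a smooth isometric immersion of an
$n$-dimensional manifold $(M,g)$ of constant curvature $-1$, with second
fundamental form $\alpha$ and flat normal bundle. By Cartan's theorem
\cite{Cartan,Moore}, the normal bundle is automatically flat if $N=2n-1$, or
if $N=2n$ and $f(M)$ lies in a round hypersphere.

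\begin{defn}
The metric of the Grassmann image of $f$ is
\[
G(X,Y)=\sum_{k=1}^n\langle\alpha(X,e_k),\alpha(Y,e_k)\rangle\,,
\]
where $\{e_k\}$ is any orthonormal frame. It is the pull-back, under the
Gauss map, of the standard metric of the Grassmannian.
\end{defn}

The next result is well known \cite{Moore,Am88}. We include a short proof,
since the normalization of the coordinates matters.

\begin{prop}\label{coords}
Near each point of $M$ there are coordinates $x_i$ and functions $0<h_i<1$
such that
\[
g=\sum_i h_i^2\,dx_i^2\,,\qquad G=\sum_i(1-h_i^2)\,dx_i^2\,.
\]
The function $S=\sum_i h_i^2$ satisfies:
\begin{itemize}
\item[(i)] $S\leq 1$;
\item[(ii)] $S=1$ if $N=2n-1$;
\item[(iii)] $S=r^2/(1+r^2)$ if $N=2n$ and $f(M)$ lies in a hypersphere of
radius $r$.
\end{itemize}
\end{prop}

\begin{proof}
The shape operators commute, so at each point there is an orthonormal frame
with $\alpha(e_i,e_j)=\delta_{ij}\eta_i$. The Gauss equation gives
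$\langle\eta_i,\eta_j\rangle=-1$ for $i\neq j$. Put
$h_i=(1+|\eta_i|^2)^{-1/2}$. The vectors $h_i\cdot(\eta_i,1)$ are then
orthonormal in $T^\perp M\oplus\R$. In particular the $\eta_i$ are affinely
independent, and the frame may be chosen smoothly. The Codazzi equations now
give
\[
\langle\nabla_{e_i}e_j,e_k\rangle=0\,,\qquad
\nabla^\perp_{e_j}\eta_i=\langle\nabla_{e_i}e_i,e_j\rangle(\eta_i-\eta_j)
\]
for distinct indices. Pairing the second equation with $\eta_i$ gives
$\langle\nabla_{e_i}e_i,e_j\rangle=-e_j(\log h_i)$. Hence the fields $h_ie_i$
commute, and define the coordinates. The formula for $G$ follows from
$h_i^2|\eta_i|^2=1-h_i^2$.

The number $S$ is the squared length of the projection of $(0,1)$ onto the
span of the $(\eta_i,1)$, which proves (i). In case (ii) this span is the
whole space. In case (iii) it is the orthogonal complement of $(r\xi,-1)$,
where $\xi$ is the inward unit normal of the sphere.
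\end{proof}

The rotation coefficients of a diagonal metric $\sum_i H_i^2\,dx_i^2$ are
$\beta_{ij}=\partial_iH_j/H_i$, for $i\neq j$. The metric has constant
curvature $c$ if and only if they satisfy the Lam\'e equations \cite{Darboux}
\begin{eqnarray}
\partial_k\beta_{ij}&=&\beta_{ik}\beta_{kj}\qquad(i,j,k\text{ distinct})\,,
\label{lame1}\\
\partial_i\beta_{ij}+\partial_j\beta_{ji}
+\sum_{k\neq i,j}\beta_{ki}\beta_{kj}&=&-c\,H_iH_j\qquad(i\neq j)\,.
\label{lame2}
\end{eqnarray}
Given a set of indices $R$, we call the submanifolds on which the $x_j$,
$j\notin R$, are constant the \emph{$R$-leaves}.

\begin{lem}\label{leaves}
Suppose that a diagonal metric has constant curvature $c$, and that
$\beta_{jk}=0$ whenever $j\notin R$ and $k\in R$. Then the $R$-leaves are
totally geodesic. On each leaf, and for each $j\notin R$, the Hessian of
$H_j$ equals $-cH_j$ times the metric.
\end{lem}

\begin{proof}
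In the frame $e_i=H_i^{-1}\partial_i$ one has $e_i(H_j)=\beta_{ij}$ and
\[
\nabla_{e_k}e_i=\frac{\beta_{ik}}{H_k}\,e_k\quad(i\neq k)\,,\qquad
\nabla_{e_i}e_i=-\sum_{k\neq i}\frac{\beta_{ki}}{H_i}\,e_k\,.
\]
The first claim follows. For distinct $i,k\in R$,
\[
\Hess H_j(e_k,e_i)=\frac{\partial_k\beta_{ij}-\beta_{ik}\beta_{kj}}{H_k}\,,
\qquad
\Hess H_j(e_i,e_i)=\frac{1}{H_i}\Big(\partial_i\beta_{ij}
+\sum_{l\in R\setminus\{i\}}\beta_{li}\beta_{lj}\Big)\,.
\]
By \eqref{lame1} and \eqref{lame2} these equal $0$ and $-cH_j$ respectively.
\end{proof}

\section{Rotation coefficients of the Grassmann image}\label{sec:rot}

In this section and the next we assume that $n\geq 4$ and that $G$ has
constant curvature $K$. For the moment the codimension is arbitrary.

\subsection{The quadratic relations}

We write $e_i=h_i^{-1}\partial_i$ and
\[
p_i=h_i^2\,,\qquad q_i=1-p_i\,,\qquad s_i=\sqrt{q_i}\,,\qquad
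t_i=\frac{h_i}{s_i}\,,\qquad T_i=t_i^2=\frac{p_i}{q_i}\,.
\]
From now on $\beta_{ij}$ and $\gamma_{ij}$ denote the rotation coefficients
of $g$ and $G$ respectively. Both may be expressed through the functions
\[
u_{ij}=e_i(\log t_j)=\frac{e_i(p_j)}{2p_jq_j}\,.
\]
Indeed, for $i\neq j$,
\begin{equation}\label{betagamma}
\beta_{ij}=h_jq_ju_{ij}\,,\qquad\gamma_{ij}=-t_it_j\beta_{ij}\,.
\end{equation}

\begin{lem}\label{relations}
For distinct $i,j,k$,
\begin{equation}\label{quad}
u_{ik}u_{kj}+u_{ij}(u_{ki}+u_{kj})=0
\end{equation}
and
\begin{equation}\label{deriv}
e_k(u_{ij})=-u_{ij}\big(q_ku_{ki}+(1+q_k-3p_j)\,u_{kj}\big)\,.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{betagamma}, and \eqref{lame1} for $g$,
\begin{eqnarray*}
\partial_k\gamma_{ij}-\gamma_{ik}\gamma_{kj}
&=&-t_it_j\big((1+T_k)\beta_{ik}\beta_{kj}+h_k(u_{ki}+u_{kj})\beta_{ij}\big)\\
&=&-t_it_j\,h_kh_jq_j\big(u_{ik}u_{kj}+u_{ij}(u_{ki}+u_{kj})\big)\,,
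\end{eqnarray*}
since $1+T_k=1/q_k$. Thus \eqref{quad} is equation \eqref{lame1} for $G$.
Next, $e_k\log(h_jq_j)=(1-3p_j)u_{kj}$, so \eqref{lame1} for $g$ reads
\[
e_k(u_{ij})=q_ku_{ik}u_{kj}-(1-3p_j)u_{kj}u_{ij}\,.
\]
Eliminating $u_{ik}u_{kj}$ by means of \eqref{quad} gives \eqref{deriv}.
\end{proof}

\subsection{Leading indices}

Every non-empty open set contains a coordinate box on which each $u_{ij}$,
$i\neq j$, vanishes either identically or nowhere. We work on such a box, and
shrink it when necessary.

\begin{defn}
Write $i\succeq j$ if $i=j$ or $u_{ij}\neq 0$. An index $i$ is \emph{leading}
if $i\succeq j$ for all $j$. The set of leading indices is denoted by $R$,
and its complement by $J$.
\end{defn}

\begin{lem}\label{order}
\leavevmode
\begin{itemize}
\item[(i)] The relation $\succeq$ is transitive, and $R$ is non-empty.
\item[(ii)] If $i\in J$ then $u_{ij}=0$ for all $j\neq i$.
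\end{itemize}
\end{lem}

\begin{proof}
\leavevmode
\begin{itemize}
\item[(i)] Let $i,j,k$ be distinct. If $u_{kj}=0$ then \eqref{quad} gives
$u_{ki}u_{ij}=0$, which proves transitivity. The right-hand side of
\eqref{lame2} for $g$ is non-zero, so for $i\neq j$ one of $\beta_{ij}$,
$\beta_{ji}$ and the products $\beta_{ki}\beta_{kj}$ is non-zero. Hence any
two indices have a common upper bound, and so the whole finite set has one.

\item[(ii)] By transitivity, $u_{ik}=0$ for all $i\in J$ and $k\in R$. Thus
Lemma \ref{leaves} applies to $g$. Suppose that $u_{ij}\neq 0$ for some
distinct $i,j\in J$. Then \eqref{quad} gives $u_{ki}+u_{kj}=0$ for all
$k\in R$, so $T_iT_j$ is constant on each $R$-leaf. On a given leaf,
therefore,
\begin{equation}\label{mobius}
\big(c+(1-c)p_i\big)\,p_j=c\,(1-p_i)
\end{equation}
for some constant $c>0$.

Take a geodesic in this leaf, with arc length $\tau$, and put $z=e^\tau$. By
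Lemma \ref{leaves}, both $h_i$ and $h_j$ are non-zero linear combinations of
$z$ and $z^{-1}$ along it. Hence \eqref{mobius} is an identity between
Laurent polynomials, and $p_i$ takes every non-zero value on
$\mathbb{C}\setminus\{0\}$. If $c\neq 1$, evaluate \eqref{mobius} at a point
where $p_i=c/(c-1)$: the left-hand side vanishes and the right-hand side does
not. If $c=1$ then $p_i+p_j=1$, which contradicts $S\leq 1$ since $n>2$.
\qedhere
\end{itemize}
\end{proof}

Thus, away from the diagonal, each row of the matrix $(\beta_{ij})$ either
vanishes or has no zero entry. The number of rows of the second kind is
bounded independently of $n$.

\begin{prop}\label{two}
There are at most two leading indices.
\end{prop}

\begin{proof}
Suppose that $1,2,3\in R$. The index $4$ may or may not be leading. For
distinct $i,j,k$ with $i,k\leq 3$ and $j\leq 4$, equation \eqref{quad} can be
written as
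\begin{equation}\label{ratio}
\frac{u_{ik}}{u_{ij}}+\frac{u_{ki}}{u_{kj}}=-1\,.
\end{equation}
Put $X=u_{12}/u_{13}$, $Y=u_{23}/u_{21}$ and $Z=u_{31}/u_{32}$. Two instances
of \eqref{ratio} are $X+1/Y=-1$ and $Y+1/Z=-1$, and these imply $XYZ=1$. Now
define
\[
c_1=1\,,\qquad c_2=\frac{u_{21}}{u_{12}}\,,\qquad
c_3=\frac{u_{31}}{u_{13}}\,,\qquad
w_{ij}=\frac{c_i}{u_{ij}}\quad(i\leq 3,\ j\leq 4,\ i\neq j)\,.
\]
Since $XYZ=1$, we have $w_{ij}=w_{ji}$ for $i,j\leq 3$. The $w_{ij}$ may
therefore be regarded as labels on the edges of a tetrahedron, and
\eqref{ratio} says that the labels round each face sum to zero. Adding the
equations for the two faces containing a given edge, and subtracting those
for the other two, shows that opposite edges have equal labels. In terms of
$z_j=1/u_{3j}$ it follows that
\begin{equation}\label{zrel}
z_1+z_2+z_4=0\,,\qquad
\frac{u_{ij}}{u_{i4}}=\frac{z_j}{z_4}\quad\text{for }\{i,j\}=\{1,2\}\,.
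\end{equation}

Put $m_j=1+q_3-3p_j$. By \eqref{deriv} with $k=3$, the logarithmic derivative
of the second relation in \eqref{zrel} is
\[
\frac{m_4}{z_4}-\frac{m_j}{z_j}=\frac{e_3(z_j)}{z_j}-\frac{e_3(z_4)}{z_4}\,,
\qquad j=1,2\,.
\]
Hence there is a function $\lambda$ with $e_3(z_j)+m_j=\lambda z_j$ for
$j=1,2,4$. Summing these equations and using the first relation in
\eqref{zrel} gives $m_1+m_2+m_4=0$. However,
\[
m_1+m_2+m_4=3+3\,(1-p_1-p_2-p_3-p_4)\geq 3
\]
by Proposition \ref{coords}(i).
\end{proof}

\section{Non-existence in the least codimension}

We now assume in addition that $S$ is constant. For $j\in J$, Lemma
\ref{order}(ii) gives $\partial_jp_l=0$ for $l\neq j$, and hence also
$\partial_jp_j=0$. So all the coefficients of $g$ and $G$ are functions on a
single $R$-leaf. By \eqref{betagamma}, Lemma \ref{leaves} applies to both
metrics, and it shows that $|dh_j|_g^2-h_j^2$ and $|ds_j|_G^2+Ks_j^2$ are
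constant for $j\in J$. Combining this with \eqref{lame2} for pairs of indices
in $J$ gives
\begin{equation}\label{gram}
\langle dh_j,dh_l\rangle_g=h_jh_l+a_j\delta_{jl}\,,\qquad
\langle ds_j,ds_l\rangle_G=-Ks_js_l+b_j\delta_{jl}\qquad(j,l\in J)\,,
\end{equation}
where the $a_j$ and $b_j$ are constants.

\subsection{One leading index}

\begin{lem}\label{one}
The case $|R|=1$ does not occur.
\end{lem}

\begin{proof}
Let $R=\{1\}$. By \eqref{gram}, any two of the functions $e_1(\log h_j)$,
$j\in J$, have product $1$. There are at least three of them, so they all
equal $1$ or all equal $-1$. Hence $p_j=c_jz$ and $p_1=S-Cz$, where $z$ is a
non-constant function, the $c_j$ are positive constants and $C=\sum_jc_j$.
For distinct $j,l\in J$ the second equation in \eqref{gram} is
$\gamma_{1j}\gamma_{1l}=-Ks_js_l$, that is,
\[
-K=T_1T_jT_l=\frac{(S-Cz)\,c_jc_l\,z^2}{(1-S+Cz)(1-c_jz)(1-c_lz)}\,.
\]
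This is a non-zero rational function of $z$ which vanishes at $z=0$, so it
cannot be constant.
\end{proof}

\subsection{Two leading indices}

Let $R=\{1,2\}$, and identify the leaf, with the metric $g$, with a domain in
the hyperboloid $\langle X,X\rangle=-1$ of $\R^{2,1}$. The solutions of
$\Hess h=hg$ are the restrictions of linear functions. Thus
$h_j=\langle\ell_j,X\rangle$ for $j\in J$, with non-zero vectors $\ell_j$,
and \eqref{gram} becomes
\[
\langle\ell_j,\ell_l\rangle=a_j\delta_{jl}\,.
\]
There are $n-2\geq 2$ such vectors. The argument depends on whether or not
they span a line.

\subsubsection{The case of independent vectors}

\begin{lem}\label{indep}
The vectors $\ell_j$, $j\in J$, are all proportional.
\end{lem}

\begin{proof}
Suppose not. We claim that, after relabelling, $\ell_3$ and $\ell_4$ are
independent and
\begin{equation}\label{affine}
1-p_1-p_2=Ap_3+Bp_4+C\,,\qquad A\geq 1\,,\quad B\geq 1\,,
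\end{equation}
with constant $A$, $B$ and $C$. The left-hand side equals
$1-S+\sum_{j\in J}p_j$, and there are two possibilities.
\begin{itemize}
\item[(a)] One of the vectors, say $\ell_3$, is null. The space
$\ell_3^\perp/\R\ell_3$ is one-dimensional and positive definite, so exactly
one of the vectors, say $\ell_4$, is not a multiple of $\ell_3$. This gives
\eqref{affine}.
\item[(b)] None of the vectors is null. They are then linearly independent.
If there are two of them the claim is clear. If there are three, they form an
orthogonal basis, and we may assume that $a_3,a_4>0>a_5$. The equation of the
hyperboloid is $p_5=-a_5(1+p_3/a_3+p_4/a_4)$, which again gives
\eqref{affine}.
\end{itemize}

Away from the plane spanned by $\ell_3$ and $\ell_4$, the functions $x=p_3$
and $y=p_4$ are local coordinates on the leaf. Let $P$ and $Q$ be the Gram
matrices of the pair $\frac12dx,\frac12dy$ with respect to $g$ and $G$. If
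$D$ is half the Jacobian matrix of $(x,y)$ with respect to $(x_1,x_2)$, then
\[
P=D\diag\Big(\frac1{p_i}\Big)D^T,\qquad
Q=D\diag\Big(\frac1{q_i}\Big)D^T,\qquad
P+Q=D\diag\Big(\frac1{p_iq_i}\Big)D^T,
\]
where $i=1,2$. Since $q_1q_2-p_1p_2=1-p_1-p_2$, equation \eqref{affine} gives
\begin{equation}\label{detid}
\det P-\det Q=(Ax+By+C)\det(P+Q)\,.
\end{equation}
On the other hand, the entries of $P$ and $Q$ are known from \eqref{gram}.
With $d_3=a_3x+b_3(1-x)$ and $d_4=a_4y+b_4(1-y)$ one finds
\begin{eqnarray*}
\det P&=&xy\,(a_3a_4+a_4x+a_3y)\,,\\
\det Q&=&(1-x)(1-y)\big(b_3b_4-Kb_4(1-x)-Kb_3(1-y)\big)\,,\\
\det(P+Q)&=&d_3d_4+d_3\big(y^2-K(1-y)^2\big)+d_4\big(x^2-K(1-x)^2\big)
-K(x-y)^2\,.
\end{eqnarray*}
Thus \eqref{detid} is an identity between polynomials in $x$ and $y$.

Its left-hand side has degree at most two in each variable. The coefficients
of $x^3$ and $y^3$ therefore give $(1-K)d_4=K$ and $(1-K)d_3=K$. Hence
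$K\neq 1$ and
\[
a_3=a_4=b_3=b_4=\frac{K}{1-K}\,.
\]
Since $\det P\neq 0$, also $K\neq 0$. With these values $\det(P+Q)-2Kxy$ has
degree at most one, and the coefficient of $x^2y$ in \eqref{detid} gives
$K=2KA$. This contradicts $A\geq 1$.
\end{proof}

\subsubsection{The case of proportional vectors}

The $\ell_j$ are now both proportional and orthogonal, and so they are null.
The functions $y_i=e_i(\log h_j)$, $i=1,2$, do not depend on $j\in J$. They
are non-zero, because $u_{ij}=y_i/q_j$, and their squares $Y_i=y_i^2$ satisfy
$Y_1+Y_2=1$. Equation \eqref{quad} reads
\[
q_j\Big(\frac{u_{12}}{y_1}+\frac{u_{21}}{y_2}\Big)=-1\,,
\]
so the $q_j$, $j\in J$, all coincide. We write $h,p,q,s,t,T$ for the common
values of $h_j,p_j,q_j,s_j,t_j,T_j$, and put
\[
\nu=n-2\,,\qquad U=-\frac{q\,u_{12}}{y_1}\,,\qquad V=-\frac{q\,u_{21}}{y_2}\,.
\]
Then $dp\neq 0$ and
\begin{equation}\label{basic}
p_1+p_2=S-\nu p\,,\qquad U+V=1\,,\qquad T_1Y_1+T_2Y_2=-\frac{K}{T^2}\,.
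\end{equation}
The last equation is the second one in \eqref{gram} for $j\neq l$, since
$\gamma_{ij}=-t_i\,t\,h\,y_i$. In particular $K<0$.

\begin{lem}\label{wave}
The functions $p_1$ and $p_2$ are locally functions of $p$.
\end{lem}

\begin{proof}
For $j\in J$, equation \eqref{lame2} for the pair $(1,j)$ gives
\[
\partial_1\beta_{1j}+\beta_{21}\beta_{2j}=h_1h\,,\qquad
\partial_1\gamma_{1j}+\gamma_{21}\gamma_{2j}=-Ks_1s\,.
\]
Substituting \eqref{betagamma} and eliminating $\partial_1\beta_{1j}$ gives
\[
1+y_1\Big(u_{11}+\frac{y_1}{q}\Big)-\frac{q_1}{q_2}\,u_{21}y_2
=\frac{K}{T_1T}\,.
\]
Applying $e_1$ to the first equation in \eqref{basic} gives
$p_1q_1u_{11}+p_2q_2u_{12}+\nu py_1=0$. We use this to eliminate $u_{11}$,
and the last equation in \eqref{basic} to eliminate $K$. After multiplication
by $q$ the result, and its counterpart with $1$ and $2$ interchanged, are
\begin{equation}\label{linear}
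\begin{aligned}
Y_1\Big(2+\frac{p_2q_2U-\nu pq}{p_1q_1}\Big)
+Y_2\Big(q+\frac{q_1}{q_2}V+\frac{T_2}{T_1}p\Big)&=0\,,\\
Y_2\Big(2+\frac{p_1q_1V-\nu pq}{p_2q_2}\Big)
+Y_1\Big(q+\frac{q_2}{q_1}U+\frac{T_1}{T_2}p\Big)&=0\,.
\end{aligned}
\end{equation}

Suppose that $dp\wedge dp_1\neq 0$ somewhere, so that $(p,p_1)$ ranges over
an open subset of the plane. By \eqref{basic}, both $p_2$ and
\[
\frac{Y_2}{Y_1}=-\frac{K+T^2T_1}{K+T^2T_2}
\]
are rational functions of $(p,p_1)$. Divide \eqref{linear} by $Y_1$ and
adjoin the equation $U+V=1$. This gives three inhomogeneous linear equations
for $U$ and $V$, with coefficients rational in $(p,p_1)$. Their $3\times 3$
augmented determinant vanishes on an open set, and hence identically.

All the coefficients are regular at $(p,p_1)=(0,S/2)$, where $p_2=p_1$ and
$Y_2/Y_1=-1$. At this point the three equations are
\[
U-V+1=0\,,\qquad U-V-1=0\,,\qquad U+V-1=0\,,
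\]
and the determinant equals $4$. This contradiction shows that
$dp\wedge dp_1=0$.
\end{proof}

\begin{prop}\label{notwo}
The case $|R|=2$ does not occur.
\end{prop}

\begin{proof}
By Lemmas \ref{indep} and \ref{wave} we are in the situation above, with
$p_1$ and $p_2$ functions of $p$. Denoting $d/dp$ by a prime,
\[
U=-pq\,(\log T_2)'\,,\qquad V=-pq\,(\log T_1)'\,,\qquad
(\log T)'=\frac1{pq}\,.
\]
The equation $U+V=1$ therefore integrates to
\begin{equation}\label{product}
T_1T_2T=c\,,
\end{equation}
with a constant $c>0$. If $T_1=T_2$ on an open set then $T_1=-K/T^2$ there,
and \eqref{product} would make $T$ constant. So we may assume that
$T_1\neq T_2$, and then \eqref{basic} and $Y_1+Y_2=1$ determine $Y_1$ and
$Y_2$ as functions of $p$.

It follows that $\partial_i\log h=h_iy_i=F_i(\log h)$ for non-vanishing
functions $F_1,F_2$ of one variable. The equality of mixed partial
derivatives shows that $F_1/F_2$ is constant. Thus $p_1Y_1=\mu p_2Y_2$ for a
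constant $\mu>0$, or
\[
Y_1=\frac{\mu p_2}{L}\,,\qquad Y_2=\frac{p_1}{L}\,,\qquad
\text{where}\quad L=p_1+\mu p_2\,.
\]
Hence $T_1Y_1+T_2Y_2=T_1T_2(1+\mu-L)/L$, and \eqref{basic} and
\eqref{product} give
\begin{equation}\label{pair}
p_1+\mu p_2=\frac{c\,(1+\mu)\,p}{(c+K)p-K}\,,\qquad p_1+p_2=S-\nu p\,.
\end{equation}
The right-hand sides are different rational functions, as one sees at $p=0$,
so $\mu\neq 1$. Thus $p_1$ and $p_2$ are rational in $p$, and \eqref{product}
is an identity between rational functions. There are two cases.
\begin{itemize}
\item[(a)] If $c+K\neq 0$, then both $p_1$ and $p_2$ have a pole at
$p=K/(c+K)$. At this point $T_1=T_2=-1$ and $T=K/c$. So \eqref{product} gives
$c^2=K$, whereas $K<0$.
\item[(b)] If $c+K=0$, then \eqref{pair} gives
\[
p_1=\frac{\mu S-(1+\mu+\mu\nu)p}{\mu-1}\,,\qquad
p_2=\frac{(1+\mu+\nu)p-S}{\mu-1}\,.
\]
As $p\to\infty$, each of $T_1$, $T_2$ and $T$ tends to $-1$. So
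\eqref{product} gives $c=-1$, whereas $c>0$.\qedhere
\end{itemize}
\end{proof}

We can now state and prove the main result.

\begin{thm}\label{main}
Let $n\geq 4$, and let $f$ be a smooth isometric immersion of a non-empty
open subset of $\HH^n$ into $\R^{2n-1}$, or into a round hypersphere of
$\R^{2n}$. Then the metric of the Grassmann image of $f$ does not have
constant curvature.
\end{thm}

\begin{proof}
In both cases the normal bundle is flat and, by Proposition \ref{coords}, $S$
is constant. Suppose that $G$ has constant curvature, and choose a coordinate
box as in Section \ref{sec:rot}. By Lemma \ref{order} and Proposition
\ref{two} there are either one or two leading indices. The first possibility
is excluded by Lemma \ref{one}, and the second by Proposition \ref{notwo}.
\end{proof}

\section{Examples}

Theorem \ref{main} does not extend to all immersions with flat normal bundle
in $\R^{2n}$. To see this, we bend the axis of Schur's rotational immersion
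\cite{Schur} into a plane curve.

\begin{ex}\label{example}
Let $n\geq 3$. Put $\rho=e^\tau$ and $v=\sqrt{1-(n-1)\rho^2}$, on an interval
where $v>0$. For any function $\theta(\tau)$, define a map into
$\mathbb{C}^n=\R^{2n}$ by
\[
f(\tau,x_2,\dots,x_n)=\Big(\int v\,e^{i\theta}\,d\tau\,,\
\rho e^{ix_2},\dots,\rho e^{ix_n}\Big)\,.
\]
The induced metric is $d\tau^2+e^{2\tau}\sum_jdx_j^2$, which has curvature
$-1$. The mixed second derivatives of $f$ are tangent, so the normal bundle
is flat. With $T=\rho^2/(1-\rho^2)$ one finds
\[
G=\kappa^2d\tau^2+(1-\rho^2)\sum_{j=2}^ndx_j^2\,,\qquad
\kappa^2=|f_{\tau\tau}|^2=\frac{(n-1)T}{1-(n-2)T}+v^2\theta_\tau^2\,.
\]
Since $\partial_\tau\log\sqrt{1-\rho^2}=-T$, the metric $G$ has constant
curvature $K<0$ when $\kappa^2=-T^2/K$. This equation can be solved for
$\theta$ on any interval where
\[
-(n-1)K<T\big(1-(n-2)T\big)\,.
\]
Such an interval exists around $T=1/(2n-4)$ whenever
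\[
-\frac{1}{4(n-1)(n-2)}<K<0\,.
\]
Every $K$ in this range is therefore the curvature of a Grassmann image.
\end{ex}

\section{Comments}

Theorem \ref{main} and the three-dimensional result in \cite{Am02} together
show that, for $n\geq 2$, a pseudospherical submanifold of $\R^{2n-1}$ with a
Grassmann image of constant curvature exists only when $n=2$. Our argument
does not reprove the case $n=3$, since Proposition \ref{two} needs a fourth
index. For the same reason it says nothing about three-dimensional
submanifolds of a hypersphere of $\R^6$.

The results of Section \ref{sec:rot} hold for flat normal bundle in every
codimension. They reduce the classification of all such immersions with
$n\geq 4$ and a Grassmann image of constant curvature to the cases of one or
two leading indices. Example \ref{example} belongs to the first of these. We
have not carried out this classification when $S$ is non-constant.

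\end{document}
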